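\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\title[An elementary proof of $Z$-set unknotting]{An elementary proof of $Z$-set unknotting in products of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of Chigogidze's fibered $Z_{\tau}$-set unknotting theorem for every infinite power $R^{\tau}$ of the real line, the countable power included.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A fiber-preserving homeomorphism between $C$-embedded fibered $Z_{\tau}$-sets of $R^{\tau}\times R^{\tau}$, $\tau\geq\omega$, extends to a fiber-preserving autohomeomorphism of $R^{\tau}\times R^{\tau}$. This is the main theorem of Chigogidze's paper \cite[Theorem 4.6]{chi}. There the case $\tau=\omega$ is quoted as an unpublished theorem of Toru\'{n}czyk. For $\tau>\omega$ the given homeomorphism is decomposed by means of the Spectral Theorem, and Toru\'{n}czyk's theorem is applied at every successor step of a transfinite induction. We know of no other proof. Related results for $I^{\tau}$ in \cite{cubes} and for $\mathbb{N}^{\tau}$ in \cite{ksv} also rest on the corresponding metrizable extension theorems.

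Below we prove the whole statement (Theorem \ref{T:main}) without inverse spectra, soft maps or any earlier unknotting theorem. The main observation (Lemma \ref{L:squeeze}) is that if a set is functionally separated from a section, then two rescalings make a spare coordinate bounded on that set. Repeating this, we make $\tau$ coordinates bounded on a fibered $Z_{\tau}$-set, and a telescoping series then makes $\tau$ coordinates vanish on it (Proposition \ref{P:deficient}). Only at that point does the given homeomorphism appear, and two shears extend it. The uncountable case does not use the countable one. Lemmas \ref{L:stability}, \ref{L:step} and \ref{L:countable} serve only to prove the case $\tau=\omega$, which \cite{chi} assumes.

The plan of first placing a $Z$-set in a subspace of infinite codimension is Anderson's \cite{and}, and the two shears are Klee's \cite{klee}. Chapman and Wong \cite{cw} followed this plan for bundles over polyhedra. The use of sections over small subproducts is taken from \cite{chi}. Our formulas need the linear structure of $R^{\tau}$, and we do not treat the companion results of \cite{chi} on the Tychonov cube.

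\section{Preliminaries}\label{S:pre}

All maps are continuous, $R$ is the real line, $E=R^{\omega}$ and $r^{+}=\max\{r,0\}$. A \emph{product of lines} is a space $R^{S}$, where $S$ is any set. A map $Y\times M\to Y\times N$ is a map \emph{over $Y$} if it preserves the $Y$-coordinate. Apart from textbook properties of metrizable spaces, we quote only the following classical fact \cite{rs}.

\begin{thm}\label{T:factor}
Every map $R^{S}\to R$ is the composition of the projection onto $R^{C}$, for some countable $C\subseteq S$, and a map $R^{C}\to R$.
\end{thm}

For $t\geq0$ and $a=(a_{i})\in E$ put
\[ \|a\|_{t}=\max_{i\in\omega}\,(t-i)^{+}|a_{i}| . \]
This is a seminorm in $a$, nondecreasing in $t$ and jointly continuous in $(t,a)$. The sets $\{a\colon\|a\|_{t}<1\}$ form a neighborhood base at $0\in E$.

\begin{lem}\label{L:tube}
Let $Y$ be a product of lines and let a map $\varphi\colon Y\times E\to R$ vanish on $Y\times\{0\}$. Then there is a map $t\colon Y\to[0,\infty)$ such that $\|a\|_{t(q)}<1$ implies $\varphi(q,a)<1$.
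\end{lem}

\begin{proof}
By Theorem \ref{T:factor} we may assume that $Y$ is metrizable. Choose an open cover $\{V_{j}\}$ of $Y$ and numbers $t_{j}\geq0$ such that $\varphi<1$ on $V_{j}\times\{a\colon\|a\|_{t_{j}}<1\}$. Let $t=\sum t_{j}\lambda_{j}$, where $\{\lambda_{j}\}$ is a locally finite partition of unity subordinate to $\{V_{j}\}$. For every $q$ there is $j$ with $q\in V_{j}$ and $t_{j}\leq t(q)$, so $t$ is as required.
\end{proof}

\begin{lem}\label{L:squeeze}
Let $Y$ be a product of lines and let maps $\varphi\colon Y\times E\to R$ and $s\colon Y\to E$ satisfy $\varphi(q,s(q))=0$ for all $q\in Y$. Then some autohomeomorphism $\sigma$ of $Y\times E\times R$ over $Y$ sends $\{\varphi\geq1\}\times R$ into $Y\times E\times[-1,1]$.
\end{lem}

\begin{proof}
Lemma \ref{L:tube}, applied to $\varphi(q,s(q)+a)$, gives a map $t$ such that $\|a-s(q)\|_{t(q)}\geq1$ whenever $\varphi(q,a)\geq1$. Let $\sigma(q,a,b)=(q,a',b')$, where
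\[ a'=(1+|b|)\,(a-s(q)),\qquad b'=\frac{b}{1+\|a'\|_{t(q)}} . \]
Solving first for $b$ and then for $a$, we see that $\sigma$ is a homeomorphism. If $\varphi(q,a)\geq1$, then $\|a'\|_{t(q)}\geq1+|b|$, and hence $|b'|\leq1$.
\end{proof}

The next lemma is a special case of Sakai's fibered form \cite{sakai} of the Anderson--Schori stability theorem \cite{as}. We include a proof by the familiar device of rotating coordinates, which goes back to Wong \cite{wong}.

\begin{lem}\label{L:stability}
Let $P=X\times E$, where $X$ is separable and metrizable, and let $\rho$ be a continuous pseudometric on $P$. Then there is a homeomorphism $\theta\colon P\times E\to P$ over $X$ such that $\rho(\theta(p,c),p)<1$ for all $p$ and $c$.
\end{lem}

\begin{proof}
Since $E$ is homeomorphic to $E^{\omega}$, we write points of $P$ as $(x,z)$, with $z=(z_{0},z_{1},\dots)$ and $z_{n}\in E$. Cover $P$ by countably many basic open sets of $\rho$-diameter less than $1$. After inserting empty sets into their list, we may write them as $\{\mu_{n}>0\}$, $n\in\omega$, where the map $\mu_{n}\colon P\to[0,1]$ depends only on $x,z_{0},\dots,z_{n-1}$. The angle
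\[ \alpha_{n}=\tfrac{\pi}{2}\min\{1,\;n(\mu_{0}+\dots+\mu_{n})\} \]
depends only on the same variables, and each point of $P$ has a neighborhood on which $\alpha_{n}=\pi/2$ for all large $n$.

Define $\theta(x,y,c)=(x,z)$ by $c_{0}=c$ and the recursion
\[ z_{n}=y_{n}\cos\alpha_{n}+c_{n}\sin\alpha_{n},\qquad c_{n+1}=-y_{n}\sin\alpha_{n}+c_{n}\cos\alpha_{n}, \]
in which $\alpha_{n}=\alpha_{n}(x,z_{0},\dots,z_{n-1})$. Then $\theta$ is continuous, and the recursion is equivalent to the system
\[ y_{n}=z_{n}\cos\alpha_{n}-c_{n+1}\sin\alpha_{n},\qquad c_{n}=z_{n}\sin\alpha_{n}+c_{n+1}\cos\alpha_{n}. \]
Let $(x,z)$ range over an open set on which $\alpha_{n}=\pi/2$ for all $n\geq m$. The second equation says that $c_{n}=z_{n}$ for $n\geq m$, and it then determines $c_{m-1},\dots,c_{0}$. The first equation determines $y$. So the system has exactly one solution, which is continuous in $(x,z)$. Thus $\theta$ is a homeomorphism.

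Finally, let $n$ be least with $\alpha_{n}(x,z)>0$. Then $y_{i}=z_{i}$ for $i<n$, and $\mu_{j}(x,z)>0$ for some $j\leq n$. Hence $(x,y)$ and $(x,z)$ both lie in $\{\mu_{j}>0\}$, and their distance is less than $1$.
\end{proof}

\section{$Z_{\tau}$-sets}\label{S:zsets}

We recall the definitions of \cite[Section 3]{chi}. Let $\cov(P)$ be the family of countable covers of a space $P$ by cozero sets. For a map $g\colon P\to P$ and $\Gamma\subseteq\cov(P)$, let $B(g,\Gamma)$ consist of the maps $P\to P$ that are $\mathcal{U}$-close to $g$ for all $\mathcal{U}\in\Gamma$. In the space $C_{\tau}(P,P)$ of all maps $P\to P$, a set is open when, together with each of its elements $g$, it contains some $B(g,\Gamma)$ with $|\Gamma|<\tau$.

From now on
\[ P=X\times R^{A},\qquad |A|=\tau\geq\omega,\qquad X=R^{\kappa},\qquad 0\leq\kappa\leq\tau . \]

\begin{defin}\label{D:zset}
A closed set $Z\subseteq P$ is a \emph{fibered $Z_{\tau}$-set} if every open subset of $C_{\tau}(P,P)$ that contains a map over $X$ also contains a map $f$ over $X$ whose image is functionally separated from $Z$. When $X$ is a point we speak of \emph{$Z_{\tau}$-sets}.
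\end{defin}

The definition will be used only through the following lemma.

\begin{lem}\label{L:maps}
Let $Z$ be a fibered $Z_{\tau}$-set in $P$. A map $f\colon P\to P$ over $X$, with $f(P)$ functionally separated from $Z$, can be chosen so that:
\begin{itemize}
\item[(a)] if $\tau>\omega$, it is a map over $X\times R^{B}$, for a prescribed $B\subseteq A$ with $|B|<\tau$;
\item[(b)] if $\tau=\omega$, its graph lies in a prescribed open neighborhood $W$ of the diagonal of $P\times P$.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to find an open subset of $C_{\tau}(P,P)$ which contains $\id_{P}$ and in which all maps over $X$ have the stated property.

(a) For $\beta\in B$ and $n\geq1$, cover $P$ by the preimages of the intervals $(j/n,(j+2)/n)$, $j\in\mathbb{Z}$, under the $\beta$-th coordinate. There are fewer than $\tau$ such covers, and maps that are close with respect to all of them have equal $R^{B}$-components. So the maps that preserve the $R^{B}$-coordinate form an open set.

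(b) Here $P$ is separable and metrizable. Take $\mathcal{U}\in\cov(P)$ with $U\times U\subseteq W$ for all $U\in\mathcal{U}$. Consider the set of all $g$ such that $B(g,\{\mathcal{V}\})\subseteq B(\id_{P},\{\mathcal{U}\})$ for some $\mathcal{V}\in\cov(P)$. It contains $\id_{P}$ and lies in $B(\id_{P},\{\mathcal{U}\})$. It is open because each $\mathcal{V}$ has a star-refinement in $\cov(P)$.
\end{proof}

\section{$Z_{\tau}$-set unknotting in $R^{\tau}$}\label{S:unknotting}

Our first task is to make $\tau$ coordinates bounded on a fibered $Z_{\tau}$-set. For uncountable $\tau$ it is enough to apply Lemma \ref{L:squeeze} in disjoint blocks of coordinates.

\begin{lem}\label{L:uncountable}
Let $\tau>\omega$ and let $Z$ be a fibered $Z_{\tau}$-set in $P$. Then there are a set $T\subseteq A$ with $|T|=\tau$ and an autohomeomorphism $G$ of $P$ over $X$ such that $G(Z)\subseteq X\times R^{A\setminus T}\times[-1,1]^{T}$.
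\end{lem}

\begin{proof}
We choose pairwise disjoint countable sets $D_{\alpha}\subseteq A$, $\alpha<\tau$, by induction. At step $\alpha$ put $B_{\alpha}=\bigcup_{\beta<\alpha}D_{\beta}$ and $Y_{\alpha}=X\times R^{B_{\alpha}}$. Since $|B_{\alpha}|\leq\max\{|\alpha|,\omega\}<\tau$, Lemma \ref{L:maps}(a) gives a map $f\colon P\to P$ over $Y_{\alpha}$ and a map $\varphi\colon P\to R$ with $\varphi f=0$ and $\varphi|Z=1$. By Theorem \ref{T:factor} we may regard $\varphi$ as a function on $Y_{\alpha}\times R^{C}$ for some countably infinite $C\subseteq A\setminus B_{\alpha}$. For $q\in Y_{\alpha}$ let $s(q)$ be the $R^{C}$-component of $f(q,0)$. Then $\varphi(q,s(q))=0$.

Pick $b_{\alpha}\in A\setminus(B_{\alpha}\cup C)$ and let $D_{\alpha}=C\cup\{b_{\alpha}\}$. Lemma \ref{L:squeeze} gives an autohomeomorphism $\sigma_{\alpha}$ of $Y_{\alpha}\times R^{D_{\alpha}}$ over $Y_{\alpha}$ whose $b_{\alpha}$-th coordinate takes values in $[-1,1]$ on the projection of $Z$. This completes step $\alpha$.

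Define a map $G(x,y)=(x,y')$ by letting $y'$ agree with $y$ outside $\bigcup_{\alpha}D_{\alpha}$ and requiring that
\[ (x,\,y|B_{\alpha},\,y'|D_{\alpha})=\sigma_{\alpha}(x,\,y|B_{\alpha},\,y|D_{\alpha}),\qquad\alpha<\tau . \]
Applying $\sigma_{\alpha}^{-1}$ turns this equation into an equivalent one, which expresses $y|D_{\alpha}$ continuously through $x$, $y'$ and the earlier blocks $y|D_{\beta}$, $\beta<\alpha$. By transfinite induction, every $(x,y')$ has exactly one preimage, and each block of the preimage is continuous in $(x,y')$. So $G$ is a homeomorphism, and we take $T=\{b_{\alpha}\colon\alpha<\tau\}$.
\end{proof}

For $\tau=\omega$ the maps of Lemma \ref{L:maps} preserve coordinates only approximately. We therefore produce one bounded coordinate by a small move, and then pass to a limit.

\begin{lem}\label{L:step}
Let $\tau=\omega$, let $Z$ be a fibered $Z_{\omega}$-set in $P=X\times E$, and let $\rho$ be a continuous pseudometric on $P$. Then there is a homeomorphism $(u,v)\colon P\to P\times R$ over $X$ such that $|v|\leq1$ on $Z$ and $\rho(u(p),p)<4$ for all $p\in P$.
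\end{lem}

\begin{proof}
For $p=(x,w)\in P$ and $a\in E$ write $p+a=(x,w+a)$. By Lemma \ref{L:tube} there is a map $t\colon P\to[0,\infty)$ such that
\begin{equation}\label{E:ball}
\|a\|_{t(p)}<1\quad\text{implies}\quad\rho(p,p+a)<1 .
\end{equation}
By Lemma \ref{L:maps}(b) there are maps $e\colon P\to E$ and $\varphi\colon P\to R$ with
\[ \|e(p)\|_{t(p)}<\tfrac12,\qquad\varphi(p+e(p))=0,\qquad\varphi|Z=2 . \]
Define $k\colon P\times E\to P\times E$ by
\[ k(x,y,w)=\bigl(x,\;y+(1-\|y-w\|)^{+}e,\;w\bigr), \]
where $e$ stands for $e(x,w)$ and $\|\cdot\|$ for $\|\cdot\|_{t(x,w)}$. The equality $k(x,y,w)=(x,y',w)$ means that $y=y'-\lambda e$ for a fixed point $\lambda$ of the function $\lambda\mapsto(1-\|y'-\lambda e-w\|)^{+}$. This function is a $\frac12$-Lipschitz self-map of $[0,1]$. It has exactly one fixed point, which is a uniform limit of iterates and so is continuous in $(x,y',w)$. Thus $k$ is a homeomorphism. If $y'\neq y$, then $\|y-w\|<1$ and
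\[ \|y'-w\|\leq\|y-w\|+\tfrac12(1-\|y-w\|)<1 . \]
So, by \eqref{E:ball}, $k$ moves the $P$-coordinate by a $\rho$-distance less than $2$.

Let $\psi\colon P\times E\to R$ be the composition of the $P$-component of $k$ with $\varphi$. Then $\psi(x,y,y)=0$. Lemma \ref{L:squeeze}, with $Y=P$ and $s(x,y)=y$, gives an autohomeomorphism $\sigma$ of $P\times E\times R$ over $P$ which sends $\{\psi\geq1\}\times R$ into $P\times E\times[-1,1]$.

Now apply Lemma \ref{L:stability} to the pseudometric $\rho(p,p')+|\varphi(p)-\varphi(p')|$. We obtain $\theta\colon P\times E\to P$ and, as $E\times R$ is homeomorphic to $E$, also $\theta_{1}\colon P\times E\times R\to P$. Both are homeomorphisms over $X$, at each point less than $1$ away from the projection onto $P$ in this pseudometric. Put
\[ (u,v)=(\theta\times\id_{R})\circ\sigma\circ(k^{-1}\times\id_{R})\circ\theta_{1}^{-1} . \]
Then $\rho(u(p),p)<1+0+2+1=4$. If $\theta_{1}(p,w,b)\in Z$, then $\psi(k^{-1}(p,w))=\varphi(p)>1$. Hence $|v|\leq1$ on $Z$.
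\end{proof}

The passage to the limit is an inductive convergence argument of the usual kind (compare \cite{ab}).

\begin{lem}\label{L:countable}
Let $\tau=\omega$ and let $Z$ be a fibered $Z_{\omega}$-set in $P$. Then there is a homeomorphism $G\colon P\to P\times R^{\omega}$ over $X$ such that $G(Z)\subseteq P\times[-2,2]^{\omega}$.
\end{lem}

\begin{proof}
Fix a complete metric $d$ on $P$, and let $d_{n}$ be the corresponding maximum metric on $P\times R^{n}$. We construct homeomorphisms $G_{n}\colon P\to P\times R^{n}$ over $X$, starting with $G_{0}=\id_{P}$. Given $G_{n}$, Lemma \ref{L:step} provides a homeomorphism $(u,v)\colon P\to P\times R$ over $X$ with $|v|\leq1$ on $Z$ and
\[ d(u(p),p)+d_{n}(G_{n}(u(p)),G_{n}(p))<2^{-n},\qquad p\in P . \]
Put $G_{n+1}=(G_{n}u,v)$.

Embed $P\times R^{n}$ in $P\times R^{\omega}$ by appending zeros, let $r_{n}$ be the projection onto it, and let $K_{n}=G_{n}^{-1}r_{n}$. With $u$ as above we have $K_{n}=uK_{n+1}$. So the displayed inequality shows that the maps $K_{n}$ converge uniformly to a map $K\colon P\times R^{\omega}\to P$. It also shows that the maps $G_{n}$ converge to a map $G$ over $X$, uniformly in the $P$-component and in each real coordinate. Letting $n\to\infty$ in $K_{n}G_{n}=\id_{P}$ and $G_{n}K_{n}=r_{n}$, we find that $G$ and $K$ are mutually inverse.

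The real coordinate that first appears in $G_{n+1}$ is bounded by $1$ on $Z$. Afterwards it changes by at most $\sum_{m>n}2^{-m}\leq1$.
\end{proof}

The rest of the argument is the same for all $\tau\geq\omega$.

\begin{pro}\label{P:deficient}
For every fibered $Z_{\tau}$-set $Z$ in $P$ there is a homeomorphism $\Phi\colon P\to X\times R^{\tau}\times R^{\tau}$ over $X$ such that $\Phi(Z)\subseteq X\times R^{\tau}\times\{0\}$.
\end{pro}

\begin{proof}
Apply Lemma \ref{L:uncountable} or Lemma \ref{L:countable}, and divide the bounded coordinates into $\tau$ sequences. We may then assume that $P=X\times R^{S}\times E^{\tau}$, where $|S|\leq\tau$, and that $Z\subseteq X\times R^{S}\times Q^{\tau}$, where $Q=[-2,2]^{\omega}$. It suffices to find a homeomorphism $\gamma\colon E\to E\times R$ with $\gamma(Q)\subseteq E\times\{0\}$. Indeed, applying $\gamma$ in each factor $E$ carries $P$ onto $X\times(R^{S}\times E^{\tau})\times R^{\tau}$ and gives the required $\Phi$.

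For $y\in E$ put $z_{n}=y_{n}-\frac12y_{n+1}$. The map $y\mapsto(z,y_{0})$ is a homeomorphism of $E$ onto $E\times R$, since $y_{n+1}=2(y_{n}-z_{n})$. If $y\in Q$, then $|z_{n}|\leq3$ and the series $\sum_{n\geq0}2^{-n}z_{n}$ telescopes to $y_{0}$. So we take a retraction $\chi\colon R\to[-3,3]$ and let
\[ \gamma(y)=\Bigl(z,\;y_{0}-\sum_{n\geq0}2^{-n}\chi(z_{n})\Bigr). \qedhere \]
\end{proof}

For $\kappa=\tau$ the following statement is \cite[Theorem 4.6]{chi}.

\begin{thm}\label{T:main}
Let $\tau\geq\omega$ and $0\leq\kappa\leq\tau$, and let $\pi_{1}\colon R^{\kappa}\times R^{\tau}\to R^{\kappa}$ be the projection. Suppose that $Z$ and $F$ are $C$-embedded fibered $Z_{\tau}$-sets in $R^{\kappa}\times R^{\tau}$. Then every homeomorphism $h\colon Z\to F$ with $\pi_{1}h=\pi_{1}|Z$ is the restriction of an autohomeomorphism $H$ of $R^{\kappa}\times R^{\tau}$ with $\pi_{1}H=\pi_{1}$.
\end{thm}

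\begin{proof}
By Proposition \ref{P:deficient} there are homeomorphisms $\Phi,\Psi\colon P\to X\times R^{\tau}\times R^{\tau}$ over $X$ such that
\[ \Phi(Z)\subseteq X\times R^{\tau}\times\{0\},\qquad\Psi(F)\subseteq X\times\{0\}\times R^{\tau} . \]
Let $g=\Psi h\Phi^{-1}\colon\Phi(Z)\to\Psi(F)$. Both $\Phi(Z)$ and $\Psi(F)$ are $C$-embedded, so each real coordinate of $g$ and of $g^{-1}$ extends over the whole space. This gives maps $\xi,\eta\colon X\times R^{\tau}\to R^{\tau}$ such that
\begin{align*}
g(x,a,0)&=(x,0,\xi(x,a))&&\text{for }(x,a,0)\in\Phi(Z),\\
g^{-1}(x,0,b)&=(x,\eta(x,b),0)&&\text{for }(x,0,b)\in\Psi(F).
\end{align*}
The shears
\[ H_{1}(x,a,b)=(x,a,b+\xi(x,a)),\qquad H_{2}(x,a,b)=(x,a-\eta(x,b),b) \]
are autohomeomorphisms of $X\times R^{\tau}\times R^{\tau}$ over $X$. For $(x,a,0)\in\Phi(Z)$ we have $\eta(x,\xi(x,a))=a$, and therefore
\[ H_{2}H_{1}(x,a,0)=(x,0,\xi(x,a))=g(x,a,0). \]
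Thus $H=\Psi^{-1}H_{2}H_{1}\Phi$ is an autohomeomorphism of $P$ over $X$ that extends $h$.
\end{proof}

Taking $\kappa=0$ we obtain the unfibered theorem \cite[Corollary 4.7]{chi}, together with its classical countable case.

\begin{cor}\label{C:unfibered}
For $\tau\geq\omega$, each homeomorphism between $C$-embedded $Z_{\tau}$-sets of $R^{\tau}$ is the restriction of an autohomeomorphism of $R^{\tau}$.
\end{cor}

\end{document}
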